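\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Pattern positivity in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion, valid in every Coxeter group, for the numbers of reduced words, of commutation classes, and of weak order prefixes of an element to expand positively in terms of its patterns. It shows that the number of commutation classes of a permutation is a nonnegative combination of pattern counts. Among the seven classical families of finite and affine Weyl groups, each of the three statistics is pattern-positive precisely in types $A$, $B$, $\widetilde A$ and $\widetilde C$. We also classify all Coxeter groups on which the number of reduced words expands positively in Billey--Postnikov patterns. In all of the positive cases the coefficients count explicitly defined objects.
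\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

For permutations $p$ and $w$, let $[p](w)$ be the number of occurrences of the pattern $p$ in $w$. Any permutation statistic $\sigma$ can be written in exactly one way as $\sigma=\sum_p\sigma_p\cdot[p]$, as was noted by Br\"and\'en and Claesson \cite{BC}. It is \emph{pattern-positive} when every $\sigma_p$ is nonnegative. This is a strong form of monotonicity under pattern containment: all of the iterated differences obtained by deleting letters must be nonnegative. Interest in the property goes back to a conjecture of Gao \cite{Gao} about Schubert polynomials, which is not our subject here.

Tenner showed that two basic Coxeter-theoretic statistics are monotonic under pattern containment. These are the number $\cc(w)$ of commutation classes of reduced words \cite[Theorem~5.10]{Tenner06} and the number $\rw(w)$ of reduced words \cite{Tenner17}. Recently Cavey, Dennin, and Tenner \cite{CDT} proved that $\rw$ is in fact pattern-positive, using lexicographically minimal lifts of wiring diagrams, and they asked which other statistics share this property.

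Reduced words, commutation classes, and patterns all make sense in an arbitrary Coxeter group. In this paper we isolate a property of root systems that produces positivity, and we determine how far positivity extends. We treat three statistics at once: $\rw$, $\cc$, and the number $\wk(w)$ of elements less than or equal to $w$ in the weak order.

\subsection{Classical patterns}

An element of a classical finite or affine Weyl group acts on $n$ letters, up to signs and translations, and each subset of those letters determines a pattern in the same family. Pattern expansions and pattern-positivity are then defined just as for permutations (see Section~\ref{section:classical}). Our first result decides positivity for all three statistics in all seven families.

\begin{theorem}\label{thm:classical}
Each of $\rw$, $\cc$, and $\wk$ is pattern-positive in types $A$, $B$, $\widetilde A$, and $\widetilde C$. None of them is pattern-positive in type $D$, $\widetilde B$, or $\widetilde D$.
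\end{theorem}

The case of $\rw$ in type $A$ is the theorem of \cite{CDT}. For a permutation $w$, the number $\cc(w)$ also counts the rhombic tilings of the Elnitsky polygon of $w$ \cite{Elnitsky}, and for the longest permutation it counts simple pseudoline arrangements. Theorem~\ref{thm:classical} says that no negative term ever appears in the expansion
\[
\cc=1+[321]+3[4321]+(\text{patterns of size at least }5).
\]

\subsection{Patterns in an arbitrary Coxeter group}

Let $(W,S)$ be a Coxeter system of finite rank, and let $m(s,t)$ be the order of $st$. Following Billey and Postnikov \cite{BP} and Billey and Braden \cite{BB}, each subspace $U$ of the reflection representation determines a pattern $w_U$ of $w\in W$. M\"obius inversion over the subspaces spanned by inversions of $w$ then gives the \emph{Billey--Postnikov expansion} of a statistic (Definition~\ref{defn:BP}). For symmetric groups this refines the classical expansion, since subsets of letters are replaced by set partitions. Our second result is a classification over all Coxeter groups.

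\begin{theorem}\label{thm:BP}
The following conditions on $(W,S)$ are equivalent.
\begin{enumerate}
\item[(a)] The statistic $\rw$ is Billey--Postnikov positive on $W$.
\item[(b)] The statistic $\wk$ is Billey--Postnikov positive on $W$.
\item[(c)] There are no $r,s,t\in S$ with $m(r,t)=2$, $3\le m(r,s)<\infty$, and $3\le m(s,t)<\infty$.
\end{enumerate}
When these conditions hold, $\cc$ is also Billey--Postnikov positive on $W$.
\end{theorem}

Thus positivity in all ranks is decided in rank three. Condition (c) holds for all right-angled Coxeter groups and for all Coxeter groups in which no two generators commute, and it is preserved by direct and free products.

One family of patterns behaves well with no hypothesis on the group. For $J\subseteq S$, let $w_J$ be the largest prefix of $w$ lying in the standard parabolic subgroup $W_J$.

\begin{theorem}\label{thm:parabolic}
For every Coxeter system $(W,S)$ of finite rank, every $w\in W$, and each $\sigma\in\{\rw,\cc,\wk\}$,
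\[
\sum_{J\subseteq S}(-1)^{|S\setminus J|}\sigma(w_J)\ge 0.
\]
\end{theorem}

The positivity statements in all three theorems come from a single construction. To each reduced word, commutation class, or prefix $x$ of $w$ we attach a subspace $\ess(x)$. Theorem~\ref{thm:criterion} shows that
\[
\sigma(w_U)=\#\{x:\ess(x)\subseteq U\}
\]
whenever $U$ satisfies a condition on descents that we call \emph{liftability}. The construction uses a subtraction-free recursion for the objects that avoid a prescribed set of first letters.

Section~\ref{section:tools} collects what we need about roots and patterns. Section~\ref{section:criterion} proves the general criterion, with Theorem~\ref{thm:parabolic} as a first case study. Theorems~\ref{thm:classical} and~\ref{thm:BP} are proved in Sections~\ref{section:classical} and~\ref{section:BP}, respectively. Some remaining questions appear in Section~\ref{section:future}.

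\section{Basic tools}\label{section:tools}

We refer to \cite{BjB} for standard facts about Coxeter groups. Let $V$ be the real vector space with basis $\{\alpha_s:s\in S\}$, equipped with the bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system, and let $\rho_\beta$ be the reflection in a root $\beta$. For $J\subseteq S$, write $V_J$ for the span of $\{\alpha_s:s\in J\}$ and $\Phi_J^+=\Phi^+\cap V_J$. When $W_J$ is finite, its longest element is $w_0(J)$.

The \emph{inversions} and \emph{descents} of $w$ are taken on the left:
\[
N(w)=\{\beta\in\Phi^+:w^{-1}\beta\in\Phi^-\},\qquad D(w)=\{s\in S:\alpha_s\in N(w)\}.
\]
The descents are the possible first letters of a reduced word for $w$. A root that is a nonnegative combination of elements of $N(w)$ lies in $N(w)$, and the same is true of $\Phi^+\setminus N(w)$.

We write $u\le w$, and call $u$ a \emph{prefix} of $w$, if some reduced word for $w$ begins with a reduced word for $u$. This is the weak order, and it is equivalent to $N(u)\subseteq N(w)$. In that case
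\begin{equation}\label{eq:inversions}
N(u^{-1}w)=u^{-1}\big(N(w)\setminus N(u)\big).
\end{equation}
If $J\subseteq D(w)$, then $W_J$ is finite and $w_0(J)\le w$.

Now let $U$ be any subspace of $V$, and let $W_U$ be generated by the reflections in the roots of $\Phi\cap U$. By the work of Deodhar \cite{Deodhar89} and Dyer \cite{Dyer}, the group $W_U$ is a Coxeter group with positive roots $\Phi^+\cap U$ and simple roots
\begin{equation}\label{eq:simple}
\Delta_U=\{\beta\in\Phi^+\cap U: N(\rho_\beta)\cap U=\{\beta\}\}.
\end{equation}
Distinct $\beta,\gamma\in\Delta_U$ satisfy $B(\beta,\gamma)\le0$. Every $w\in W$ factors uniquely as $w=w_Uy$ with $w_U\in W_U$ and $N(y)\cap U=\varnothing$.

\begin{definition}[cf.~\cite{BP,BB}]
The element $w_U$ is the \emph{pattern} of $w$ in $U$. It is the unique element of the Coxeter group $W_U$ with inversion set $N(w)\cap U$.
\end{definition}

Descents and statistics of $w_U$ are always computed in $W_U$, with respect to its own simple reflections. The pattern of $w$ in $V_J$ is $w_J$.

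\begin{definition}\label{defn:BP}
Let $L(w)$ be the finite lattice of subspaces spanned by subsets of $N(w)$. The \emph{Billey--Postnikov coefficients} of a statistic $\sigma$ at $w$ are the unique numbers $c_\sigma(w,Y)$, for $Y\in L(w)$, such that
\[
\sigma(w_U)=\sum_{Y\in L(w),\ Y\subseteq U}c_\sigma(w,Y)\qquad\text{for all }U\in L(w).
\]
The statistic is \emph{Billey--Postnikov positive} on $W$ if all of these are nonnegative for all $w\in W$.
\end{definition}

The largest element of $L(w)$ is $V_J$, where $J$ is the set of generators appearing in $w$. The pattern there is $w$ itself, so the coefficients add up to $\sigma(w)$.

We will need to know how a pattern changes when a prefix is removed.

\begin{lemma}\label{lem:transport}
Let $z\le v$ in $W$, and let $U$ be a subspace of $V$.
\begin{enumerate}
\item[(i)] If $N(z)\cap U=\varnothing$, then $g\mapsto z^{-1}gz$ is an isomorphism of Coxeter systems from $W_U$ to $W_{z^{-1}U}$, and it sends $v_U$ to $(z^{-1}v)_{z^{-1}U}$.
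\item[(ii)] Suppose that $J\subseteq D(v)$, $V_J\subseteq U$, and $z\in W_J$. Then $J\subseteq D(v_U)$, $z^{-1}U=U$, and $(z^{-1}v)_U=z^{-1}v_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the map $z^{-1}$ is a bijection from $\Phi\cap U$ to $\Phi\cap z^{-1}U$ that preserves the form and the signs of roots. It therefore matches the two simple systems. By~\eqref{eq:inversions}, it carries $N(v)\cap U$ onto $N(z^{-1}v)\cap z^{-1}U$.

In (ii), each $\alpha_s$ with $s\in J$ lies in $\Delta_U\cap N(v)$, so $J\subseteq D(v_U)$. Since $z$ is a product of reflections in roots of $U$, it preserves $U$. The last claim follows by applying~\eqref{eq:inversions} once in $W$ and once in $W_U$.
\end{proof}

\section{Positive expansions from liftable patterns}\label{section:criterion}

Suppose that every descent of $w$ has its simple root in $U$. Then $D(w)\subseteq D(w_U)$. If the containment is strict, then the pattern has a reduced word whose first step cannot be imitated in $w$. The following definition rules this out at every stage of a reduced word for $w$.

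\begin{definition}\label{defn:liftable}
The pair $(w,U)$ satisfies the \emph{descent condition} if
\[
V_{D(w)}\subseteq U\quad\Longrightarrow\quad D(w_U)=D(w).
\]
The subspace $U$ is \emph{liftable} for $w$ if $(u^{-1}w,u^{-1}U)$ satisfies the descent condition for every $u\le w$.
\end{definition}

If $U$ is liftable for $w$ and $z\le w$, then $z^{-1}U$ is liftable for $z^{-1}w$.

Fix $\sigma\in\{\rw,\cc,\wk\}$ for the rest of this section. Let $\X(v)$ be the set that $\sigma(v)$ counts: the reduced words, the commutation classes, or the prefixes of $v$. A commutation class \emph{begins with} $s$ if one of its words does, and a prefix $u$ \emph{begins with} $s$ if $s\in D(u)$.

\begin{definition}
A \emph{state} is a pair $(v,R)$ with $v\in W$ and $R\subseteq D(v)$. We write $\X(v,R)$ for the set of elements of $\X(v)$ that do not begin with any letter of $R$.
\end{definition}

Thus $\X(v,\varnothing)=\X(v)$. We compare states first by $\ell(v)$ and then by $|D(v)\setminus R|$. The next proposition breaks up a state into smaller ones. The element $z_0$ in it is the one used by Howlett \cite{Howlett} and Deodhar \cite{Deodhar82} to conjugate one set of simple reflections to another.

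\begin{proposition}\label{prop:split}
Let $(v,R)$ be a state in any Coxeter system, let $s\in D(v)\setminus R$, and put $J=R\cup\{s\}$. There is a list of pairs $(z_0,R_0),\dots,(z_k,R_k)$, with $z_i\in W_J$ and $R_i\subseteq J$, and an explicit bijection
\begin{equation}\label{eq:split}
\X(v,R)\ \cong\ \bigsqcup_{i=0}^k\X(z_i^{-1}v,R_i),
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] Each $(z_i^{-1}v,R_i)$ is a state smaller than $(v,R)$.
\item[(ii)] The list depends only on $\sigma$, on the Coxeter system $(W_J,J)$, and on $s$.
\item[(iii)] We have $z_0=w_0(R)w_0(J)$ and $R_0=z_0^{-1}Rz_0$. Moreover,
\[
N(z_0)=\Phi_J^+\setminus\Phi_R^+\qquad\text{and}\qquad z_0V_{R_0}=V_R.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $J\subseteq D(v)$, the group $W_J$ is finite and all of its elements are prefixes of $v$. Define $z_0$ and $R_0$ as in (iii). A root $\beta\in\Phi_J^+$ is sent to a negative root by $z_0^{-1}=w_0(J)w_0(R)$ exactly when $w_0(R)\beta$ is positive. This gives the formula for $N(z_0)$, and shows that $D(z_0)=\{s\}$. Also $R_0=w_0(J)Rw_0(J)$ is a subset of $J$, and $z_0V_{R_0}=V_R$. Finally, $z_0^{-1}w_0(J)=w_0(R_0)$, so $R_0\subseteq D(z_0^{-1}v)$.

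\emph{Words and commutation classes.} For $Q\subseteq S$ and $t\in S\setminus Q$, put
\[
Q^t=\begin{cases}\varnothing&\text{if }\sigma=\rw,\\ \{r\in Q:m(r,t)=2\}&\text{if }\sigma=\cc.\end{cases}
\]
If $(y,Q)$ is a state and $t\in D(y)\setminus Q$, then $(y,Q\cup\{t\})$ and $(ty,Q^t)$ are states, and
\begin{equation}\label{eq:one step}
\X(y,Q)\ \cong\ \X(y,Q\cup\{t\})\ \sqcup\ \X(ty,Q^t).
\end{equation}
Indeed, the objects that do not begin with $t$ make up the first set. Deleting the initial $t$ identifies the elements of $\X(y)$ beginning with $t$ with the elements of $\X(ty)$. A word $tx$ begins with no letter of $Q$. A class $tx$ begins with $r\ne t$ if and only if $m(r,t)=2$ and the class $x$ begins with $r$. This proves~\eqref{eq:one step}.

Choose a reduced word $z_0=t_1\cdots t_m$, so that $t_1=s$. Set $Q_0=R$ and $Q_j=(Q_{j-1})^{t_j}$. We have $t_j\notin Q_{j-1}$ for every $j$. Otherwise $t_j$ would be a letter of $R$ commuting with $t_1,\dots,t_{j-1}$, and hence a descent of $z_0$. We can therefore apply~\eqref{eq:one step} with $t=t_1,\dots,t_m$ in turn, each time setting aside the first term and continuing with the second. The terms set aside correspond to the pairs
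\[
\big(t_1\cdots t_{j-1},\ Q_{j-1}\cup\{t_j\}\big),\qquad 1\le j\le m,
\]
the first of which is $(e,J)$. We are left with $\X(z_0^{-1}v,Q_m)$.

The letters of $Q_m$ lie in $R$ and commute with $z_0$, so $Q_m\subseteq R_0$. Now apply~\eqref{eq:one step} with $t$ running through $R_0\setminus Q_m$, this time setting aside the second term and continuing with the first. The terms set aside correspond to pairs of the form $(z_0t,Q^t)$ with $Q\subseteq R_0$, and we are left with $\X(z_0^{-1}v,R_0)$. This proves~\eqref{eq:split}. No choice above involved $v$, and the only pair with $z_i=e$ is $(e,J)$, so (i) and (ii) hold.

\emph{Prefixes.} Each $u\in W$ factors uniquely as $u=zu'$ with $z\in W_J$ and $D(u')\cap J=\varnothing$. The lengths add, and $D(u)\cap J=D(z)$. Since $z\le v$, we have $u\le v$ if and only if $u'\le z^{-1}v$. The descents of a prefix of $z^{-1}v$ are descents of $z^{-1}v$, and $D(z^{-1}v)\cap J=D(z^{-1}w_0(J))$. Hence
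\[
\X(v,R)\ \cong\bigsqcup_{\substack{z\in W_J\\ D(z)\cap R=\varnothing}}\X\big(z^{-1}v,\ D(z^{-1}w_0(J))\big).
\]
The term $z=z_0$ gives the pair $(z_0,R_0)$, and the term $z=e$ gives $(e,J)$. Again (i) and (ii) hold.
\end{proof}

We use this decomposition to label objects by subspaces. Fix a total order on $S$, and fix one list as in Proposition~\ref{prop:split} for each choice of $J$ and $s$.

\begin{definition}\label{defn:ess}
For a state $(v,R)$ and $x\in\X(v,R)$, define a subspace $\ess_{v,R}(x)$ recursively. If $R=D(v)$, let $\ess_{v,R}(x)=V_R$. Otherwise, let $s$ be the least element of $D(v)\setminus R$, and suppose that~\eqref{eq:split} sends $x$ to an element $x'$ of the term with index $i$. Writing $E=\ess_{z_i^{-1}v,R_i}(x')$, let
\[
\ess_{v,R}(x)=\begin{cases}z_0E&\text{if }i=0,\\ z_iE+V_J&\text{if }i\ge1.\end{cases}
\]
The \emph{essential space} of $x\in\X(w)$ is $\ess(x)=\ess_{w,\varnothing}(x)$.
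\end{definition}

By induction, using Proposition~\ref{prop:split}(iii) and~\eqref{eq:inversions}, the space $\ess_{v,R}(x)$ contains $V_R$ and is spanned by inversions of $v$. In particular $\ess(x)\in L(w)$ for $x\in\X(w)$. Essential spaces play the role that essential index sets play in \cite[\S4]{CDT}.

The following criterion is the source of all of our positivity results.

\begin{theorem}\label{thm:criterion}
Let $\sigma\in\{\rw,\cc,\wk\}$ and $w\in W$. For every subspace $U$ that is liftable for $w$,
\[
\sigma(w_U)=\#\{x\in\X(w):\ess(x)\subseteq U\}.
\]
\end{theorem}

\begin{proof}
For a state $(v,R)$ and a subspace $U$, let $f(v,R,U)$ be the number of $x\in\X(v,R)$ with $\ess_{v,R}(x)\subseteq U$. We prove by induction on the state that
\begin{equation}\label{eq:claim}
f(v,R,U)=|\X(v_U,R)|\qquad\text{whenever $V_R\subseteq U$ and $U$ is liftable for $v$.}
\end{equation}
Here $(v_U,R)$ is a state of $W_U$, by Lemma~\ref{lem:transport}(ii). The theorem is the case $(v,R)=(w,\varnothing)$.

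Suppose first that $R=D(v)$. The descent condition gives $R=D(v_U)$. If $\sigma=\wk$ or $R=\varnothing$, then $\X(v,R)$ and $\X(v_U,R)$ each have exactly one element. In the remaining cases both are empty. Since $\ess_{v,R}$ takes the value $V_R\subseteq U$, the claim holds.

Now suppose that $R\ne D(v)$. Take $s$ as in Definition~\ref{defn:ess}, and let $J=R\cup\{s\}$.

\emph{Case 1: $\alpha_s\notin U$.} Then $V_J\not\subseteq U$, so only the term $i=0$ of~\eqref{eq:split} contributes, and
\[
f(v,R,U)=f(z_0^{-1}v,R_0,z_0^{-1}U).
\]
The space $z_0^{-1}U$ contains $V_{R_0}$ and is liftable for $z_0^{-1}v$. By induction, this number equals $|\X((z_0^{-1}v)_{z_0^{-1}U},R_0)|$. Since $V_R$ is a hyperplane in $V_J$, we have $U\cap V_J=V_R$. Proposition~\ref{prop:split}(iii) then gives $N(z_0)\cap U=\varnothing$. By Lemma~\ref{lem:transport}(i), an isomorphism of Coxeter systems takes the state $(v_U,R)$ to the state $((z_0^{-1}v)_{z_0^{-1}U},R_0)$. This proves~\eqref{eq:claim}.

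\emph{Case 2: $\alpha_s\in U$.} Then $V_J\subseteq U$, and every $z_i$ preserves $U$. By Definition~\ref{defn:ess}, the inductive hypothesis, and Lemma~\ref{lem:transport}(ii),
\[
f(v,R,U)=\sum_{i=0}^k f(z_i^{-1}v,R_i,U)=\sum_{i=0}^k|\X(z_i^{-1}v_U,R_i)|.
\]
The group $W_J$ is also a standard parabolic subgroup of $W_U$, and $J\subseteq D(v_U)$. By Proposition~\ref{prop:split}(ii), the same list of pairs decomposes $\X(v_U,R)$ in $W_U$. The last sum is therefore $|\X(v_U,R)|$.
\end{proof}

\subsection{A case study: parabolic projections}

We use the following property of the weak order, due to Jedli\v cka \cite{Jedlicka}; see also \cite[\S2]{RS}. If $x,y\in W$ have a common upper bound, then they have a join, and $(x\vee y)_J=x_J\vee y_J$ for every $J\subseteq S$.

\begin{proposition}\label{prop:parabolic}
For every $J\subseteq S$ and $w\in W$, the subspace $V_J$ is liftable for $w$.
\end{proposition}

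\begin{proof}
Let $u\le w$, and put $w'=u^{-1}w$ and $U'=u^{-1}V_J$. Assume that $V_{D(w')}\subseteq U'$, and let $\beta'\in\Delta_{U'}\cap N(w')$. We must show that $\beta'$ is a simple root of $W$.

Write $u=u_Jy$ with $N(y)\cap V_J=\varnothing$. Then $U'=y^{-1}V_J$ and $\Delta_{U'}=\{y^{-1}\alpha_s:s\in J\}$. So the root $\beta=u\beta'$ equals $u_J\alpha_s$ for some $s\in J$, and it lies in $N(w)\setminus N(u)$ by~\eqref{eq:inversions}. It follows that $N(u_Js)=N(u_J)\cup\{\beta\}$, and hence $u_Js\le w$.

The join $v=u\vee u_Js$ satisfies $u<v\le w$ and $v_J=u_Js$. Choose $t\in S$ with $u<ut\le v$. Then $t\in D(w')$, so $u\alpha_t\in V_J$ by assumption. Therefore $u\alpha_t\in N(v_J)\setminus N(u_J)=\{\beta\}$, and $\beta'=\alpha_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
For $x\in\X(w)$, let $J(x)$ be the smallest $J\subseteq S$ with $\ess(x)\subseteq V_J$. By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:parabolic}, $\sigma(w_J)$ counts those $x$ with $J(x)\subseteq J$. By inclusion-exclusion, the alternating sum counts those $x$ with $J(x)=S$.
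\end{proof}

\section{Classical pattern expansions}\label{section:classical}

We recall the permutation models of four of the classical families; see \cite{EE} and \cite[Chapter~8]{BjB}. The group of \emph{size} $n$ consists of the permutations of a set $Z$ that commute with the following symmetries.
\[
\begin{array}{c|c|c}
\text{type}&Z&\text{symmetries}\\ \hline
A_{n-1}&[1,n]&\text{none}\\
B_n&[-n,n]&i\mapsto -i\\
\widetilde A_{n-1}&\Z&i\mapsto i+n\\
\widetilde C_n&\Z&i\mapsto -i,\quad i\mapsto 2n+2-i
\end{array}
\]
In type $\widetilde A$ one also requires that $w(1)+\cdots+w(n)=\binom{n+1}{2}$. The \emph{mirrors} are the point $0$ in type $B$ and the multiples of $n+1$ in type $\widetilde C$. They are fixed by the whole group.

Let $\eps_1,\dots,\eps_n,\delta$ be linearly independent vectors. Define $\eps_i$ for all $i\in Z$ by $\eps_{-i}=-\eps_i$ in types $B$ and $\widetilde C$, by $\eps_{i+n}=\eps_i+\delta$ in type $\widetilde A$, and by $\eps_{i+2n+2}=\eps_i+\delta$ in type $\widetilde C$. The group acts by $w\eps_i=\eps_{w(i)}$. Up to positive scalars, the positive roots are the vectors $\eps_j-\eps_i$ with $i<j$ that are not multiples of $\delta$, and the simple roots are the vectors $\eps_{k+1}-\eps_k$. Such a root $\eps_j-\eps_i$ is an inversion of $w$ exactly when $j$ appears to the left of $i$ in the one-line notation of $w$.

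For $I\subseteq[1,n]$, let $Z_I$ consist of the mirrors together with the orbits of the elements of $I$ under the symmetries. Put
\[
U_I=\operatorname{span}\{\eps_j-\eps_i:i,j\in Z_I\}.
\]
A root $\eps_j-\eps_i$ lies in $U_I$ if and only if $i,j\in Z_I$. Thus $W_{U_I}$ is the group of size $|I|$ in the same family, and its simple roots come from consecutive elements of $Z_I$. The pattern $w|_I:=w_{U_I}$ is obtained by erasing the values outside $Z_I$ from the one-line notation and relabeling the rest in order. In type $A$ these are the usual permutation patterns.

In type $D_n$ the roots are $\pm\eps_i\pm\eps_j$ with $i\ne j$, and $U_I$ is the span of $\{\eps_i:i\in I\}$. In types $\widetilde B_n$ and $\widetilde D_n$ we choose coordinates in which this copy of $D_n$ is a standard parabolic subgroup, and we add $\delta$ to the spanning set of $U_I$. Again $w|_I:=w_{U_I}$ is an element of size $|I|$ in the same family.

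\begin{definition}
In any of the seven families, the \emph{coefficient} of a statistic $\sigma$ at an element $p$ of size $n$ is
\[
\sigma_p=\sum_{I\subseteq[1,n]}(-1)^{n-|I|}\sigma(p|_I).
\]
The statistic is \emph{pattern-positive} in that family if every $\sigma_p$ is nonnegative.
\end{definition}

If $[p](w)$ denotes the number of sets $I$ with $w|_I=p$, then inclusion-exclusion gives $\sigma=\sum_p\sigma_p\cdot[p]$.

The next proof rests on a simple observation, which for ordinary permutations is also the key to the composition of minimal lifts in \cite[\S4]{CDT}.

\begin{proposition}\label{prop:classical}
In types $A$, $B$, $\widetilde A$, and $\widetilde C$, every $U_I$ is liftable for every $w$.
\end{proposition}

\begin{proof}
The group permutes the subspaces $U_I$, so it is enough to verify the descent condition for every pair $(w,U_I)$. Assume that $V_{D(w)}\subseteq U_I$. A descent of $w|_I$ is given by consecutive elements $i<j$ of $Z_I$ such that $j$ appears to the left of $i$. There must be some $k$ with $i\le k<j$ such that $k+1$ appears to the left of $k$. This is a descent of $w$, so $k,k+1\in Z_I$ by assumption. Hence $(i,j)=(k,k+1)$, and the given descent of $w|_I$ is a descent of $w$.
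\end{proof}

In these four types, $\ess(x)$ is spanned by roots, and so there is a smallest set $I(x)\subseteq[1,n]$ with $\ess(x)\subseteq U_{I(x)}$.

\begin{corollary}\label{cor:classical}
Let $\sigma\in\{\rw,\cc,\wk\}$, and let $p$ have size $n$ and type $A$, $B$, $\widetilde A$, or $\widetilde C$. Then $\sigma_p$ is the number of $x\in\X(p)$ with $I(x)=[1,n]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:classical}, $\sigma(p|_I)$ counts those $x\in\X(p)$ with $I(x)\subseteq I$. Now apply inclusion-exclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Corollary~\ref{cor:classical} gives the first statement. For the second, it suffices to find negative coefficients in type $D$. Indeed, an element of $D_n$ has the same patterns, with the same statistics, when it is regarded as an element of $\widetilde B_n$ or $\widetilde D_n$. Let $a,b,t,c$ be the simple reflections with respective roots
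\[
\eps_2-\eps_1,\qquad\eps_2+\eps_1,\qquad\eps_3-\eps_2,\qquad\eps_4-\eps_3.
\]

The element $p=tabt\in D_3$ has two reduced words and six prefixes. Its inversions are $\eps_3\pm\eps_1$ and $\eps_3\pm\eps_2$. Its patterns on $\{1,3\}$ and $\{2,3\}$ are products of two commuting simple reflections, and its other proper patterns are trivial. Hence
\[
\rw_p=2-(2+2+1)+3-1=-1,\qquad \wk_p=6-(4+4+1)+3-1=-1.
\]

For commutation classes, take $q=t\,abc\,t\,abc\,t\in D_4$, the reflection in $\eps_4+\eps_3$. Green and Losonczy \cite[Example~2.2.3]{GL} used this element to exhibit a non-contractible inversion triple. The class of the given word admits exactly three braid moves, namely $xtx\to txt$ for $x\in\{a,b,c\}$. The move with $x=a$ produces the class of $t\,bc\,tat\,bc\,t$, whose only braid move is the reverse one, and the other two cases are symmetric. Thus $\cc(q)=4$.

The inversions of $q$ are $\eps_4+\eps_3$ and the eight roots $\eps_j\pm\eps_i$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. Its patterns on $\{1,2,3\}$ and $\{1,2,4\}$ equal $p$, which has one class. Its patterns on $\{1,3,4\}$ and $\{2,3,4\}$ equal the reflection in the highest root of $D_3\cong A_3$, that is, the permutation $4231$, which has three classes. Every pattern of size at most two has one class. Therefore
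\[
\cc_q=4-(3+3+1+1)+6-4+1=-1.\qedhere
\]
\end{proof}

\subsection{A case study: commutation classes of permutations}

\begin{example}
Order the generators by $s_1<s_2<s_3$. The permutation $4231$ has three commutation classes, represented by
\[
s_1s_2s_3s_2s_1,\qquad s_1s_3s_2s_3s_1,\qquad s_3s_2s_1s_2s_3.
\]
The first class falls into the term $i=0$ at every step of Definition~\ref{defn:ess}, so its essential space is $0$. The essential spaces of the second and third are $s_1V_{\{s_2,s_3\}}$ and $s_3V_{\{s_1,s_2\}}$. The three sets $I(x)$ are therefore $\varnothing$, $\{1,3,4\}$, and $\{1,2,4\}$. They correspond to the empty pattern and to the two occurrences $431$ and $421$ of the pattern $321$. No class uses all four letters, so $\cc_{4231}=0$.
\end{example}

Among permutations of size at most four, the only nonzero coefficients of $\cc$ are $\cc_\varnothing=1$, $\cc_{321}=1$, and $\cc_{4321}=8-1-4=3$. Discarding all larger patterns gives the first of an infinite sequence of lower bounds.

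\begin{corollary}
Every permutation $w$ satisfies $\cc(w)\ge 1+[321](w)+3[4321](w)$.
\end{corollary}

The weaker bound $\cc(w)\ge1+[321](w)$ also follows from the theorem of Gutierres, Mamede, and Santos \cite{GMS} that the graph of commutation classes of $w$ has diameter $[321](w)$.

\section{Billey--Postnikov expansions}\label{section:BP}

We now allow all subspaces. Call $(r,s,t)$ a \emph{bad triple} of generators if $m(r,t)=2$ while $m(r,s)$ and $m(s,t)$ are finite and at least $3$. To shorten notation, we write $V_{st}$, $W_{st}$, $\Phi_{st}^+$, and $w_0(s,t)$ when $J=\{s,t\}$.

\begin{proposition}\label{prop:necessary}
If $(W,S)$ has a bad triple, then neither $\rw$ nor $\wk$ is Billey--Postnikov positive on $W$.
\end{proposition}

\begin{proof}
Let $(r,s,t)$ be a bad triple, and put
\[
a=w_0(r,s)\,s,\qquad b=s\,w_0(s,t),\qquad w=ab=w_0(r,s)\,w_0(s,t).
\]
Here $a=\cdots sr$ is an alternating word of length $m(r,s)-1\ge2$, and $b=ts\cdots$ is an alternating word of length $m(s,t)-1\ge2$. The only Coxeter move that applies to their concatenation interchanges the middle letters $r$ and $t$, and the only move that applies to the result interchanges them again. Neither word has two equal adjacent letters. By Tits' word property \cite[Theorem~3.3.1]{BjB}, these words are reduced, and they are the only reduced words for $w$. Thus $\rw(w)=2$ and $\wk(w)=\ell(w)+2$.

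The lattice $L(w)$ has rank three. Both statistics have coefficient $1$ at the zero subspace. At each of the $\ell(w)$ lines, $\rw$ has coefficient $0$ and $\wk$ has coefficient $1$. At a plane $Y$ the coefficients are $\rw(w_Y)-1$ and $\wk(w_Y)-1-\ell(w_Y)$, which are nonnegative. They both equal $1$ when $w_Y$ is a product of two commuting simple reflections.

This happens for the two planes $aV_{rt}$ and $asV_{rt}$, which are distinct because $sV_{rt}\ne V_{rt}$. Indeed, the only positive roots in the first are $-a\alpha_r$ and $a\alpha_t$, and $w^{-1}$ sends them to the negative roots $-b^{-1}\alpha_r$ and $b^{-1}\alpha_t$. The only positive roots in the second are $-w_0(r,s)\alpha_r$ and $w_0(r,s)\alpha_t$, and $w^{-1}$ sends them to the negative roots $-w_0(s,t)\alpha_r$ and $w_0(s,t)\alpha_t$.

The coefficients at the proper subspaces in $L(w)$ therefore add up to at least $3$ for $\rw$, and to at least $\ell(w)+3$ for $\wk$. In both cases the coefficient at the top of $L(w)$ is negative.
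\end{proof}

For the converse we show that, in the absence of bad triples, every subspace is liftable. We use the dominance order of Brink and Howlett \cite{BH}. A positive root $\beta$ \emph{dominates} a positive root $\gamma$ if every inversion set containing $\beta$ also contains $\gamma$. A positive root is \emph{small} if it dominates only itself. The following facts are standard; see \cite{BH} and \cite[\S4.5 and \S4.7]{BjB}. Let $\beta,\gamma\in\Phi^+$.
\begin{enumerate}
\item[(R1)] If $|B(\beta,\gamma)|<1$, then some inversion set contains both $\beta$ and $\gamma$. If some inversion set contains both, then $B(\beta,\gamma)>-1$.
\item[(R2)] We have $B(\beta,\gamma)\ge1$ if and only if one of $\beta,\gamma$ dominates the other.
\item[(R3)] Every positive root dominates a small root.
\item[(R4)] The small roots form the smallest set that contains the simple roots and that contains $r\gamma$ whenever it contains $\gamma$ and $r\in S$ satisfies $-1<B(\gamma,\alpha_r)<0$.
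\end{enumerate}
For (R1), recall that $\rho_\beta$ and $\rho_\gamma$ generate a finite group when $|B(\beta,\gamma)|<1$, and its longest element inverts both roots. When $B(\beta,\gamma)\le-1$, infinitely many roots are nonnegative combinations of $\beta$ and $\gamma$.

Suppose that $3\le m(s,t)<\infty$. We call the roots in $\Phi_{st}^+\setminus\{\alpha_s,\alpha_t\}$ the \emph{interior roots} of $V_{st}$. Each has the form $a\alpha_s+b\alpha_t$ with $a,b\ge1$, because its coefficients are of the form $\sin(k\pi/m)/\sin(\pi/m)$ with $m=m(s,t)$ and $0<k<m$.

\begin{lemma}\label{lem:small}
Assume that $(W,S)$ has no bad triple.
\begin{enumerate}
\item[(i)] If $\gamma$ is an interior root of $V_{st}$ and $r\in S\setminus\{s,t\}$, then either $r$ commutes with both $s$ and $t$, or $B(\gamma,\alpha_r)\le-1$.
\item[(ii)] Every small root is either simple or an interior root of some $V_{st}$.
\end{enumerate}
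\end{lemma}

\begin{proof}
We have $B(\gamma,\alpha_r)\le B(\alpha_s,\alpha_r)+B(\alpha_t,\alpha_r)$. This is at most $-1$ if $m(r,s)$ or $m(r,t)$ is infinite, or if both are at least $3$. Since there is no bad triple, the only other possibility is $m(r,s)=m(r,t)=2$. This proves (i). By (i), the set of simple and interior roots is closed under the operation in (R4), which proves (ii).
\end{proof}

The next lemma is the main step. Geometrically, it says that a wall cannot cross three of the walls of a finite dihedral subgroup $W_{st}$, unless it is one of them or is perpendicular to all of them.

\begin{lemma}\label{lem:three walls}
Assume that $(W,S)$ has no bad triple, and that $3\le m(s,t)<\infty$. Let $\beta$ be a positive root that neither lies in $V_{st}$ nor is orthogonal to $V_{st}$. Then at most two roots $\eta\in\Phi_{st}^+$ satisfy $|B(\beta,\eta)|<1$.
\end{lemma}

\begin{proof}
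Fix $s$ and $t$, and suppose that the set $C$ of counterexamples $\beta$ is nonempty. It is stable under the finite group $W_{st}$. The \emph{height} of a root is the sum of its coefficients; let $h$ be the infimum of the heights in $C$. Choose $\beta\in C$ of height less than $h+1$, and of least height in its $W_{st}$-orbit. Then $B(\beta,\alpha_s)\le0$ and $B(\beta,\alpha_t)\le0$.

Among any three roots of $\Phi^+_{st}$, one is interior. So there is an interior root $\eta$ with $|B(\beta,\eta)|<1$. Since the coefficients of $\eta$ are at least $1$, we also have $|B(\beta,\alpha_s)|<1$ and $|B(\beta,\alpha_t)|<1$.

Let $\gamma$ be a small root dominated by $\beta$. By (R1), each of $\alpha_s,\alpha_t,\eta$ lies in a common inversion set with $\beta$, and hence with $\gamma$. Using (R1) again,
\begin{equation}\label{eq:compatible}
B(\gamma,\alpha_s)>-1,\qquad B(\gamma,\alpha_t)>-1,\qquad B(\gamma,\eta)>-1.
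\end{equation}

Let $K\subseteq S$ be the support of $\gamma$. By Lemma~\ref{lem:small}(ii), we have $|K|\le2$, and the nonzero coefficients of $\gamma$ are at least $1$. Since $B(\beta,\gamma)\ge1$ by (R2), the set $K$ is not contained in $\{s,t\}$. If $K=\{r,s\}$ with $r\ne t$, then Lemma~\ref{lem:small}(i), applied to $\gamma$ and the generator $t$, gives $B(\gamma,\alpha_t)\le-1$. This contradicts~\eqref{eq:compatible}, and $K=\{r,t\}$ is excluded in the same way. So $K$ is disjoint from $\{s,t\}$.

For each $r\in K$ we now have $B(\alpha_r,\eta)\ge B(\gamma,\eta)>-1$. By Lemma~\ref{lem:small}(i), this $r$ commutes with $s$ and $t$. Thus $V_K$ is orthogonal to $V_{st}$, and in particular $\beta\notin V_K$. The reflection $\rho_\gamma$ lies in $W_K$, so it fixes $V_{st}$ pointwise and sends $\beta$ to a positive root. Therefore $\rho_\gamma\beta\in C$. But $\rho_\gamma\beta=\beta-2B(\beta,\gamma)\gamma$ has height at least $2$ less than that of $\beta$. This contradicts the definition of $h$.
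\end{proof}

\begin{proposition}\label{prop:sufficient}
If $(W,S)$ has no bad triple, then every subspace of $V$ is liftable for every element of $W$.
\end{proposition}

\begin{proof}
It suffices to verify the descent condition for every pair $(w,U)$. Assume that $V_{D(w)}\subseteq U$, and let $\beta\in\Delta_U\cap N(w)$. We must show that $\beta$ is a simple root of $W$.

Let $\gamma$ be a small root dominated by $\beta$. Then $\gamma$ lies in both $N(w)$ and $N(\rho_\beta)$. By~\eqref{eq:simple},
\begin{equation}\label{eq:gamma}
\gamma\in U\quad\Longrightarrow\quad\gamma=\beta.
\end{equation}
If $\gamma$ is simple, then it comes from a descent of $w$. Hence $\gamma\in U$, and we are done by~\eqref{eq:gamma}.

By Lemma~\ref{lem:small}(ii), it remains to rule out the case in which $\gamma$ is an interior root of some $V_{st}$. At least one of $\alpha_s,\alpha_t$ is then an inversion of $w$. Say $\alpha_s\in N(w)$, so that $\alpha_s\in U$. If $\alpha_t$ were in $U$, then we would have $\beta=\gamma$, and $N(\rho_\beta)$ would be a subset of $V_{st}\subseteq U$ with more than one element. This contradicts~\eqref{eq:simple}. Hence $\alpha_t\notin U$, and so $\alpha_t\notin N(w)$.

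Since $\alpha_s$ is small, it does not dominate $\gamma$, and so $\beta\ne\alpha_s$. As $U\cap V_{st}=\R\alpha_s$, it follows that $\beta\notin V_{st}$. Also $\beta$ is not orthogonal to $V_{st}$, because $B(\beta,\gamma)\ge1$. We will contradict Lemma~\ref{lem:three walls} by showing that $|B(\beta,\eta)|<1$ for the three distinct roots $\eta=\alpha_s,\ \alpha_t,\ s\alpha_t$.

The roots $\beta$ and $\alpha_s$ are distinct elements of $\Delta_U$, and both lie in $N(w)$. Thus
\[
-1<B(\beta,\alpha_s)\le0.
\]
It follows that $s\beta$ is a nonnegative combination of $\beta$ and $\alpha_s$, so $s\beta\in N(w)$. Since $\alpha_t\notin N(w)$, neither $\beta$ nor $s\beta$ dominates the small root $\alpha_t$. By (R2),
\[
B(\beta,\alpha_t)<1\qquad\text{and}\qquad B(\beta,s\alpha_t)=B(s\beta,\alpha_t)<1.
\]
From $B(\beta,\gamma)\ge1$ and $B(\beta,\alpha_s)\le0$ we get $B(\beta,\alpha_t)>0$.

Finally, suppose that $B(\beta,s\alpha_t)\le-1$. Then $\gamma\ne s\alpha_t$. In the Euclidean plane $V_{st}$, the positive root closest to $\alpha_s$ is $s\alpha_t$, so $s\alpha_t$ lies strictly between $\alpha_s$ and $\gamma$. Hence $\alpha_s=x\,(s\alpha_t)-y\,\gamma$ for some $x,y>0$. All three roots are unit vectors, so $x+y\ge1$ by the triangle inequality. This gives $B(\beta,\alpha_s)\le-x-y\le-1$, which is false. So $B(\beta,s\alpha_t)>-1$, and we have the desired contradiction.
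\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BP}]
By Proposition~\ref{prop:necessary}, each of (a) and (b) implies (c). Conversely, assume (c), and let $\sigma\in\{\rw,\cc,\wk\}$. By Proposition~\ref{prop:sufficient}, Theorem~\ref{thm:criterion} applies to every $U\in L(w)$. All essential spaces lie in $L(w)$, so the uniqueness of the coefficients in Definition~\ref{defn:BP} gives
\[
c_\sigma(w,Y)=\#\{x\in\X(w):\ess(x)=Y\}\ge0.\qedhere
\]
\end{proof}

\section{Further directions}\label{section:future}

For commutation classes, Theorem~\ref{thm:BP} gives only a sufficient condition. The element used in Proposition~\ref{prop:necessary} has a single class, so it is no obstruction. On the other hand, the element $q$ of Section~\ref{section:classical} shows that positivity fails in $D_4$, because $\cc_q$ is a sum of Billey--Postnikov coefficients of $q$. On which Coxeter groups is $\cc$ Billey--Postnikov positive? We do not know the answer for the symmetric groups.

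Where positivity fails, monotonicity might survive. Is $\rw(w)\ge\rw(w_U)$ for every element $w$ of a finite Coxeter group and every subspace $U$? Theorem~\ref{thm:criterion} gives this inequality when $U$ is liftable.

Finally, the proof of Theorem~\ref{thm:criterion} uses little about the statistic beyond Proposition~\ref{prop:split}. It would be interesting to find similar decompositions for other objects attached to a Coxeter group element, such as its braid classes or the zonotopal tilings of its Elnitsky polygon.

\begin{thebibliography}{99}

\bibitem{BB} S.~Billey and T.~Braden, Lower bounds for Kazhdan--Lusztig polynomials from patterns, \emph{Transform. Groups} 8 (2003), 321--332.

\bibitem{BP} S.~Billey and A.~Postnikov, Smoothness of Schubert varieties via patterns in root subsystems, \emph{Adv. in Appl. Math.} 34 (2005), 447--466.

\bibitem{BjB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

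\bibitem{BC} P.~Br\"and\'en and A.~Claesson, Mesh patterns and the expansion of permutation statistics as sums of permutation patterns, \emph{Electron. J. Combin.} 18(2) (2011), P5.

\bibitem{BH} B.~Brink and R.~B.~Howlett, A finiteness property and an automatic structure for Coxeter groups, \emph{Math. Ann.} 296 (1993), 179--190.

\bibitem{CDT} I.~Cavey, H.~Dennin, and B.~E.~Tenner, Pattern expansions of permutation statistics, arXiv:2601.03918.

\bibitem{Deodhar82} V.~V.~Deodhar, On the root system of a Coxeter group, \emph{Comm. Algebra} 10 (1982), 611--630.

\bibitem{Deodhar89} V.~V.~Deodhar, A note on subgroups generated by reflections in Coxeter groups, \emph{Arch. Math.} 53 (1989), 543--546.

\bibitem{Dyer} M.~Dyer, Reflection subgroups of Coxeter systems, \emph{J. Algebra} 135 (1990), 57--73.

\bibitem{Elnitsky} S.~Elnitsky, Rhombic tilings of polygons and classes of reduced words in Coxeter groups, \emph{J. Combin. Theory Ser. A} 77 (1997), 193--221.

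\bibitem{EE} H.~Eriksson and K.~Eriksson, Affine Weyl groups as infinite permutations, \emph{Electron. J. Combin.} 5 (1998), R18.

\bibitem{Gao} Y.~Gao, Principal specializations of Schubert polynomials and pattern containment, \emph{European J. Combin.} 94 (2021), 103291.

\bibitem{GL} R.~M.~Green and J.~Losonczy, Freely braided elements in Coxeter groups, \emph{Ann. Comb.} 6 (2002), 337--348; arXiv:math/0301104.

\bibitem{GMS} G.~Gutierres, R.~Mamede, and J.~L.~Santos, Diameter of the commutation classes graph of a permutation, \emph{European J. Combin.} 103 (2022), 103525.

\bibitem{Howlett} R.~B.~Howlett, Normalizers of parabolic subgroups of reflection groups, \emph{J. London Math. Soc. (2)} 21 (1980), 62--80.

\bibitem{Jedlicka} P.~Jedli\v cka, A combinatorial construction of the weak order of a Coxeter group, \emph{Comm. Algebra} 33 (2005), 1447--1460.

\bibitem{RS} N.~Reading and D.~E.~Speyer, Sortable elements in infinite Coxeter groups, \emph{Trans. Amer. Math. Soc.} 363 (2011), 699--761.

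\bibitem{Tenner06} B.~E.~Tenner, Reduced decompositions and permutation patterns, \emph{J. Algebraic Combin.} 24 (2006), 263--284.

\bibitem{Tenner17} B.~E.~Tenner, Reduced word manipulation: patterns and enumeration, \emph{J. Algebraic Combin.} 46 (2017), 189--217.

\end{thebibliography}

\end{document}
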